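# Sparse graph limits beyond upper regularity: an exact compactness criterion and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borgs, Chayes, Cohn and Zhao proved that a sequence of sparse graphs has a subsequence converging in the normalized cut metric if its block averages, over parts of measure at least $\eta$, are bounded in $L^p$ by a constant. We show that, with measures allowed as limits, the constant can be replaced by $\eta^{-o(1)}$ but not by any fixed power of $1/\eta$. We then determine exactly which sequences are precompact: the only obstructions are hubs and noisy hypercube quotients. Finally, for every tail profile, we find the optimal rates in their compactness theorem and their random graph theorem, up to absolute constants.

## 1. Introduction

### Notation

Lebesgue measure is $\lambda$, and $c,C$ denote positive absolute constants. A *graphon* is a symmetric $W\in L^1([0,1]^2)$. Put
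$$\|W\|_\square=\sup_{S,T}\Big|\int_{S\times T}W\Big|,\qquad \delta_\square(U,W)=\inf_\sigma\|U^\sigma-W\|_\square,$$
where $\sigma$ runs over measure-preserving bijections of $[0,1]$. The *stepping* $W_P$ averages $W$ over the cells of $P\times P$, for a finite partition $P$. Stepping contracts the cut norm, and
$$|\langle W,f\otimes g\rangle|\le4\|W\|_\square\qquad(|f|,|g|\le1).\tag{1}$$
These notions extend to finite signed Borel measures on $[0,1]^2$. Call such a measure a *cut measure* if it is a cut-norm limit of graphons.

A weighted graph has positive vertex weights and real edge weights. We identify it with its normalized graphon $W=W^G/\|G\|_1$ from [1], so vertices are intervals and $\|W\|_1=1$. Partitions of a graph are vertex partitions. A *graph sequence* is a sequence $(W_n)$ of weighted graphs whose largest vertex measure tends to $0$.

A sequence is *precompact* if it is totally bounded for $\delta_\square$. By Lemma 1 below, this means that every subsequence has a further subsequence converging to a cut measure.

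For $1<p\le\infty$, let $q$ be the conjugate exponent and put
$$C_p(\eta)=\limsup_{n\to\infty}\ \max\{\|(W_n)_P\|_p:\text{ all parts of $P$ have measure}\ge\eta\}.$$

### Previous results

**Existence of limits.** The main theorem of Borgs, Chayes, Cohn and Zhao [1, Theorem 2.8] says that if $\sup_\eta C_p(\eta)<\infty$, then a subsequence converges to an $L^p$ graphon. Their Appendix C characterizes subsequential convergence to a graphon by uniform upper regularity. Under that hypothesis, cut convergence is equivalent to convergence of quotients [2]. Without it, a sequence may have no Cauchy subsequence, or may be Cauchy with no graphon limit [1, Proposition 2.12].

Kunszenti-Kovács, Lovász and Szegedy [3] obtain measures as limits of arbitrary graphs, but only for the weaker notion of quotient convergence. Pascadi [4] proves a regularity lemma under a Schatten norm bound. I know of no earlier structural characterization of precompactness in the cut metric.

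**Quantitative compactness.** For cut-norm error $\varepsilon$, the proof in [1] uses $\exp O(\varepsilon^{-\max(2,q)})$ parts when $p$ is fixed. Dodos, Kanellopoulos and Karageorgos [5] reduced this to $\exp O(q\varepsilon^{-2})$ for $L^p$ graphons. Mehrdad [6] recently obtained $\exp O(\varepsilon^{-2})$, and a limit theorem, for nonnegative $L\log L$ upper regular graphons. The exponent $2$ is optimal already for bounded graphons, by Conlon and Fox [7].

**Random graphs.** The second main theorem of [1], Theorem 2.14, says that sparse $W$-random graphs converge to $W$. It gives no rate. For bounded $W$, samples of size $n$ converge at rate $(\log n)^{-1/2}$ [8], which is optimal by Klopp and Verzelen [9]. For $W\in L^p$ with $p>2$, Fekete and Kunszenti-Kovács [10] obtained the rate $(\log n)^{-1/2+1/(2p)}$.

### New results

**Theorem A (optimal growth condition).** *Let $1<p\le\infty$. A graph sequence satisfying*
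$$\liminf_{\eta\to0}\frac{\log^+C_p(\eta)}{\log(1/\eta)}=0\tag{2}$$
*is precompact, and so has a subsequence converging in $\delta_\square$ to a cut measure. This is sharp in two ways.*

1. *For every $\theta>0$, some sequence of simple graphs has $C_\infty(\eta)\le\eta^{-\theta}$ for all $\eta$ and has no Cauchy subsequence.*
2. *Some sequence of simple graphs satisfies (2) with $p=\infty$ and has no subsequence converging to a graphon.*

The exact criterion needs three definitions.

- A sequence *has hubs* if, along a subsequence, there are vertex sets $S_n,T_n$ with $\lambda(S_n)\to0$ and $\inf_n|\int_{S_n\times T_n}W_n|>0$. For simple graphs, this says that a vanishing fraction of the vertices meets a positive fraction of the edges.
- A $k\times k$ matrix $Q$ is a *limit quotient* if, along a subsequence, there are partitions $(V_{n,a})_{a\le k}$ with $\lambda(V_{n,a})\to1/k$ and $k^2\int_{V_{n,a}\times V_{n,b}}W_n\to Q_{ab}$.
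- The *noisy cube* is the matrix $N_{d,r}(a,b)=\prod_{i=1}^d(1+ra_ib_i)$, for $a,b\in\{\pm1\}^d$. A sequence *has noisy cubes* if there is a finite signed measure $\pi$ on $[-1,1]$, with $\int r\,d\pi\ne0$, such that $\int N_{d,r}\,d\pi(r)$ is a limit quotient for every $d$.

**Theorem B (the only two obstructions).** *Let $(W_n)$ be a graph sequence without loops.*

*(a) It is precompact if and only if it has neither hubs nor noisy cubes. For nonnegative edge weights, it suffices to consider probability measures $\pi$.*

*(b) It converges in $\delta_\square$ to a cut measure if and only if it has neither hubs nor noisy cubes and all its subsequences have the same limit quotients.*

A *profile* is a continuous, concave, nondecreasing function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$ and $\Phi=1$ on $[1,\infty)$. Put
$$\mathcal W_\Phi=\Big\{W:\int_A|W|\le\Phi(\lambda(A))\text{ for all }A\subseteq[0,1]^2\Big\},\qquad \omega(m)=\int_0^1\Phi(e^{-mt^2})\,dt.$$
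Every graphon with $\|W\|_1\le1$ lies in some $\mathcal W_\Phi$.

Call a graph or graphon *$(\Phi,\eta)$-upper regular* if $W_P\in\mathcal W_\Phi$ whenever all parts of $P$ have measure at least $\eta$. For a graph we also require every vertex to have measure at most $\eta$. By Jensen's inequality, $\mathcal W_\Phi$ is closed under stepping, so its members are $(\Phi,\eta)$-upper regular for every $\eta$.

**Theorem C (optimal quantitative compactness).** *Let $\Phi$ be a profile, $m\ge1$ an integer, and $\eta\le12^{-m-1}$.*

*(a) Every $(\Phi,\eta)$-upper regular graph or graphon has a partition $P$ with at most $4^m$ parts and $\|W-W_P\|_\square\le21\,\omega(m)$.*

*(b) These graphs and graphons are covered by $\exp(e^{Cm})$ balls of $\delta_\square$-radius $40\,\omega(m)$.*

*(c) The class $\mathcal W_\Phi$ contains at least $\exp(e^m)$ nonnegative graphons at distance at least $c\,\omega(m)$ from each other and from every step function with at most $e^m$ steps.*

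Recall the random graphs of [1]. Take independent uniform points $x_1,\dots,x_n$. Then $\mathbf H(n,W)$ has edge weights $W(x_i,x_j)$ for $i\ne j$. The graph $\mathbf G(n,W,\rho)$ contains $ij$ independently with probability $\min(1,\rho|W(x_i,x_j)|)$, with weight $\operatorname{sign}W(x_i,x_j)$. We regard both as graphons, without normalizing.

**Theorem D (optimal rates for random graphs).** *For every profile, $n\ge3$ and $1/n\le\rho\le1/2$, with absolute implied constants,*
$$\sup_{W\in\mathcal W_\Phi}\mathbb E\,\delta_\square(\mathbf H(n,W),W)\asymp\omega(\log n),$$
$$\sup_{W\in\mathcal W_\Phi}\mathbb E\,\delta_\square(\rho^{-1}\mathbf G(n,W,\rho),W)\asymp\omega(\log n)+\sup_{s\ge0}\Big(\Phi(s)-\frac s\rho\Big)+\frac1{\sqrt{n\rho}}.$$

For example, if $\|W\|_p\le1$, take $\Phi(s)=\min(1,s^{1/q})$. For every $p>1$, the two bounds become
$$C\sqrt{q/\log n}\qquad\text{and}\qquad C\Big(\sqrt{q/\log n}+\rho^{p-1}+(n\rho)^{-1/2}\Big).$$
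This improves both the rate and the range of $p$ in [10].

In general, as $m\to\infty$,
$$\sqrt m\,\omega(m)\ \uparrow\ \int_0^1\Phi'(s)\sqrt{\log(1/s)}\,ds.$$
So the rates of the dense theory hold **exactly when $\Phi'\in L\sqrt{\log L}$**. For $\Phi(s)\asymp(\log(e/s))^{-\alpha}$, this means $\alpha>1/2$. The $L\log L$ hypothesis of [6] gives $\alpha=1$.

## 2. Preliminaries

**Lemma 1.** *A $\delta_\square$-Cauchy sequence of graphons with $\|W_n\|_1\le1$ converges to a cut measure.*

*Proof.* Pass to a subsequence and rearrange its terms successively so that $\|W_j-W_{j+1}\|_\square\le2^{-j}$. Let $\mu$ be a weak-* cluster point of the measures $W_j\,d\lambda$. For continuous $f,g:[0,1]\to[0,1]$,
$$|\langle\mu-W_j,f\otimes g\rangle|\le2^{1-j}.$$
Such functions approximate every Borel indicator in $L^1$ of the marginal of $|\mu|+|W_j|\,d\lambda$. Hence $\|\mu-W_j\|_\square\le2^{1-j}$. ∎

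Let $\mathcal S(k,K)$ be the set of step graphons with at most $k$ steps and values in $[-K,K]$. Arrange the steps as intervals. Round the values to multiples of $\varepsilon$ and the endpoints to multiples of $\varepsilon/(kK)$. This shows that
$$\mathcal S(k,K)\text{ has a $5\varepsilon$-net of size at most }(2K/\varepsilon+1)^{k^2}(kK/\varepsilon+1)^k.\tag{3}$$

If $(W_n)$ is precompact, then for each $\varepsilon>0$ there is $K_\varepsilon$ such that every $W_n$ is within cut norm $\varepsilon$ of a graphon bounded by $K_\varepsilon$. By (1), it follows that
$$|\langle W_n,F\rangle|\le4\varepsilon+K_\varepsilon\|F\|_2\quad\text{whenever }F=\frac1d\sum_{i=1}^df_i\otimes g_i,\quad|f_i|,|g_i|\le1.\tag{4}$$

For $L,m\ge1$, concavity and a change of variables give
$$\Phi(Ls)\le L\Phi(s),\qquad e^{-m}\le\Phi(e^{-m})\le\omega(m),\qquad L^{-1/2}\omega(m)\le\omega(Lm)\le\omega(m).\tag{5}$$
In particular, $\omega(m)\ge e^{-1}m^{-1/2}$.

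## 3. Proofs of Theorem C(a,b) and Theorem A

The first lemma removes the restriction on part sizes. It allows signed weights and loops.

**Lemma 2.** *Let $W$ be $(\Phi,\eta)$-upper regular, and let $P$ be any partition with $k$ parts, where $6k\eta\le1$. Suppose $F$ is constant on the cells of $P\times P$ and $|F|\le1_A$. Then*
$$|\langle W,F\rangle|\le7\,\Phi(\lambda(A)+12k\eta).$$

*Proof.* Greedily choose disjoint sets $R_{ja}$, for $j\le3$ and $a\le k$, with measures in $[\eta,2\eta]$. For a graph, choose them to be vertex sets.

Write $F(x,y)=f(\ell(x),\ell(y))$, where $\ell(x)$ is the index of the part containing $x$. For $J\subseteq\{1,2,3\}$, put $\ell_J=a$ on $R_{ja}$ for $j\in J$, and $\ell_J=\ell$ elsewhere. Let $F_J(x,y)=f(\ell_J(x),\ell_J(y))$.

For each $(x,y)$, there is a $j$ such that neither point lies in $\bigcup_aR_{ja}$. Hence
$$\sum_J(-1)^{|J|}F_J=0.$$
If $J\ne\emptyset$, all fibres of $\ell_J$ have measure at least $\eta$, and $F_J$ is supported on a set of measure at most $\lambda(A)+12k\eta$. Upper regularity therefore bounds each of these seven terms $|\langle W,F_J\rangle|$ by $\Phi(\lambda(A)+12k\eta)$. ∎

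**Proof of Theorem C(a).** We refine partitions as in Frieze and Kannan [11]. In place of an energy or entropy increment, as used in [1, 4, 5, 6], we apply concentration to the test functions.

Suppose the claim fails. Start with the trivial partition $P_0$. For $i\le m$, we can choose sets $S_i,T_i$ and a sign so that
$$D_i=\pm\big(1_{S_i\times T_i}-(1_{S_i\times T_i})_{P_{i-1}}\big)\quad\text{satisfies}\quad\langle W,D_i\rangle>21\,\omega(m).$$
For a graph these may be taken to be vertex sets, by bilinearity. Let $P_i$ be the refinement of $P_{i-1}$ by $S_i$ and $T_i$. It has at most $4^i$ parts.

The $D_i$ are martingale differences on $([0,1]^2,\lambda)$, each with conditional range of length at most $1$. Their average $F$ satisfies $|F|\le1$, and the Azuma–Hoeffding inequality gives $\lambda(|F|>t)\le2e^{-2mt^2}$. Also $12\cdot4^m\eta\le e^{-m}$. By Lemma 2 for $P_m$,
$$\langle W,F\rangle=\int_0^1\langle W,\operatorname{sign}(F)1_{|F|>t}\rangle\,dt\le7\int_0^1\Phi(3e^{-mt^2})\,dt\le21\,\omega(m).$$
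This is a contradiction. ∎

**Proof of Theorem C(b).** Take $P$ from part (a). Lemma 2 with $F=\operatorname{sign}W_P$ gives $\|W_P\|_1\le7$. So $A=\{|W_P|>7e^m\}$ has measure at most $e^{-m}$. Applying Lemma 2 again gives
$$\int_A|W_P|\le7\Phi(2e^{-m})\le14\,\omega(m).$$
Thus $U=W_P1_{A^c}$ satisfies
$$U\in\mathcal S(4^m,7e^m),\qquad\|W-U\|_\square\le35\,\omega(m).\tag{6}$$
Now apply (3) with $\varepsilon=e^{-m}\le\omega(m)$. ∎

**Proof of Theorem A.** Fix a small $\eta$. Put $L=2\max(1,C_p(\eta))$ and $m=\lfloor\log_{12}(1/\eta)\rfloor-1$. By Hölder's inequality, for all large $n$ the graph $W_n$ is $(\Phi,\eta)$-upper regular with $\Phi(s)=\min(1,Ls^{1/q})$.

Splitting the integral defining $\omega$ at $t=\sqrt{q(\log L)/m}$ gives
$$\omega(m)\le\sqrt{q/m}\,\big(1+\sqrt{\log L}\big).$$
By (2), this can be made arbitrarily small. Theorem C(b) gives total boundedness, and Lemma 1 gives the limit.

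For the examples, regard a matrix indexed by $\{\pm1\}^d$ as a graphon with $2^d$ equal steps. By [1, Corollary 2.15], each nonnegative graphon of integral $1$ is a $\delta_\square$-limit of simple graphs of growing order.

We use two-function hypercontractivity [12, Chapter 10]. If $0\le r_i\le r\le1$ and $V(a,b)=\prod_i(1+r_ia_ib_i)$, then
$$\langle V,f\otimes g\rangle\le\|f\|_{1+r}\|g\|_{1+r}.$$
So the average of $V$ over $S\times T$ is at most $\eta^{-2r}$ whenever $\lambda(S),\lambda(T)\ge\eta$.

*First example.* Put $r=\min(1,\theta/2)$ and choose simple graphs with $\delta_\square(W_d,N_{d,r})\to0$. Then $C_\infty(\eta)\le\eta^{-\theta}$. The function $F(a,b)=d^{-1}\sum_ia_ib_i$ has $\langle N_{d,r},F\rangle=r$ and $\|F\|_2=d^{-1/2}$. By (4), no subsequence of $(N_{d,r})_d$ is precompact. The same then holds for $(W_d)$.

*Second example.* Put $r_i=1/\log(i+2)$ and $V_d=\prod_{i\le d}(1+r_ia_ib_i)$. Choose simple graphs with $\delta_\square(W_d,V_d)\to0$. Bounding the first $j$ factors by $2^j$ gives $C_\infty(\eta)\le2^j\eta^{-2r_j}$ for every $j$. Hence (2) holds.

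Suppose a subsequence converges to a graphon $U$. Then $U\ge0$ and $\int U=1$, so $U$ lies in some $\mathcal W_\Phi$. Since $V_j$ is a stepping of $V_d$ for $d\ge j$, it is a limit of steppings of rearrangements of $U$. Thus all $V_j$ lie in $\mathcal W_\Phi$, and they are uniformly integrable. This is impossible, because $\int V_j=1$ while
$$\int\sqrt{V_j}\le\prod_{i\le j}(1-r_i^2/8)\to0.\qquad∎$$

The second example also has unbounded Schatten norms of every finite order, since $V_j$ has $r_1,\dots,r_j$ among its eigenvalues. So it is not covered by the Schatten norm regularity lemma of [4] either.

## 4. Proof of Theorem B

Define
$$\kappa(\delta)=\limsup_n\ \sup\{|\langle W_n,f\otimes g\rangle|:|f|,|g|\le1,\ \|f\|_1\le\delta\}.$$

**Lemma 3.** *Suppose a graph sequence has no loops and no hubs. Then $\kappa(\delta)\to0$ as $\delta\to0$.*

*Moreover, $Q$ is a limit quotient whenever, along a subsequence, there are measurable functions $\phi_{n,a}\ge0$ with*
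$$\sum_{a\le k}\phi_{n,a}=1,\qquad\int\phi_{n,a}\to\frac1k,\qquad k^2\langle W_n,\phi_{n,a}\otimes\phi_{n,b}\rangle\to Q_{ab}.$$

*Proof.* In both claims we may average all functions over vertices.

For the first claim, the part of $f$ where $|f|\le\sqrt\delta$ contributes at most $\sqrt\delta$. The rest is supported on a vertex set of measure at most $\sqrt\delta$. By (1), it contributes at most $4\max|\int_{S\times T}W_n|$, the maximum being over vertex sets with $\lambda(S)\le\sqrt\delta$. Since there are no hubs, the limit superior of this maximum tends to $0$ with $\delta$.

For the second claim, put $\Delta_n(v)=\int_{v\times[0,1]}|W_n|$. Taking $f=1_v$, and taking $g$ to be the sign of the row of $v$, shows that $\max_v\Delta_n(v)\to0$.

Assign each vertex $v$ independently to part $a$ with probability $\phi_{n,a}(v)$. The expected part measures are $\int\phi_{n,a}$. Since there are no loops, the expected cell integrals are $\langle W_n,\phi_{n,a}\otimes\phi_{n,b}\rangle$.

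Reassigning $v$ changes these quantities by at most $\lambda(v)$ and $2\Delta_n(v)$, respectively. Both $\sum_v\lambda(v)^2$ and $\sum_v\Delta_n(v)^2$ tend to $0$. By the Efron–Stein inequality, all the variances tend to $0$. ∎

### Part (a): necessity

Suppose the sequence is precompact. Inequality (4) with $F=1_{S_n\times T_n}$ excludes hubs.

If $\int N_{d,r}\,d\pi$ is a limit quotient, let $b_i(x)$ be the $i$th coordinate of the label of the part containing $x$. Apply (4) to $F=d^{-1}\sum_ib_i\otimes b_i$ and pass to the limit:
$$\Big|\int r\,d\pi\Big|\le4\varepsilon+K_\varepsilon d^{-1/2}.$$
Letting $d\to\infty$ and then $\varepsilon\to0$ excludes noisy cubes.

### Part (a): sufficiency

Suppose there are no hubs and the sequence is not precompact. We construct noisy cubes. Pass to a subsequence whose terms are pairwise at distance at least $6\varepsilon$, for some $\varepsilon>0$.

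**Step 1: no partition of bounded size works.** We claim that for each $k$ and all large $n$, every partition $P$ with at most $k$ parts has $\|W_n-(W_n)_P\|_\square>\varepsilon$.

Otherwise, take an offending partition for infinitely many $n$. In $(W_n)_P$, set to zero every cell involving a part of measure less than $\delta$. This costs at most $k^2(\kappa(\delta)+o(1))$ in $L^1$, which is at most $\varepsilon$ for small $\delta$ and large $n$. So infinitely many $W_n$ lie within $2\varepsilon$ of the totally bounded set $\mathcal S(k,\delta^{-2})$. This contradicts their separation.

**Step 2: orthogonal witnesses.** Suppose $S,T$ witness $\|W_n-(W_n)_P\|_\square>\varepsilon$. Let $s,t$ be the averages of $1_S,1_T$ over the parts of $P$. Then
$$1_S\otimes1_T-s\otimes t=(1_S-s)\otimes1_T+s\otimes(1_T-t).$$
By symmetry of $W_n$, we get $|u|,|g|\le1$ with $\langle W_n,u\otimes g\rangle\ge\varepsilon/2$. Here $u$ has mean zero on each part of $P$, and it is constant on the parts of a refinement of size at most $2|P|$.

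Iterating and using Step 1, we obtain functions $u_{n,i},g_{n,i}$, bounded by $1$, for $i\le m_n$, where $m_n\to\infty$. They satisfy
$$\langle W_n,u_{n,i}\otimes g_{n,i}\rangle\ge\varepsilon/2,\qquad\int u_{n,i}u_{n,j}=0\quad(i\ne j).\tag{7}$$
Set both functions to zero for $i>m_n$.

**Step 3: an exchangeable limit.** This step borrows the spreading-model method of Brunel and Sucheston [13].

Let $(x,y)$ have density $|W_n|$, put $\chi=\operatorname{sign}W_n(x,y)$, and let $z$ be an independent uniform point. Define
$$\xi_{n,i}=\big(\chi,\ u_{n,i}(x),g_{n,i}(x),\ u_{n,i}(y),g_{n,i}(y),\ u_{n,i}(z),g_{n,i}(z)\big)\in[-1,1]^7.$$
Along a subsequence, $(\xi_{n,i})_{i\ge1}$ converges in law to some $(\xi_i)_{i\ge1}$.

For each $N$, the space of laws on $[-1,1]^{7N}$ is compact and metrizable. Ramsey's theorem and diagonalization therefore give an infinite set $I$ with the following property. For each $N$, the law of $(\xi_{i_1},\dots,\xi_{i_N})$ converges as $i_1\to\infty$, with $i_1<\dots<i_N$ in $I$.

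These limits are consistent. They define a random sequence
$$\zeta_i=(\chi,u_i^x,g_i^x,u_i^y,g_i^y,u_i^z,g_i^z),\qquad i\ge1,$$
all of whose subsequences have the same law. By the de Finetti–Ryll-Nardzewski theorem [14, Theorem 1.1], such a sequence is conditionally i.i.d. given some $\sigma$-field $\mathcal F$. The coordinate $\chi$ is common to all $\zeta_i$, so it is $\mathcal F$-measurable up to null sets. By construction:

(∗) For each $N$, the vector $(\zeta_1,\dots,\zeta_N)$ is a limit in law of vectors $(\xi_{n,i_1},\dots,\xi_{n,i_N})$. Here $n\to\infty$ along a subsequence, and the indices $i_1<\dots<i_N\le m_n$ depend on $n$.

**Step 4: removing cross terms.** On formal linear combinations of the symbols $u_i,g_i$, define the bilinear form
$$[f,h]=\mathbb E[\chi f^xh^y].$$
It is symmetric because $W_n$ is. By (7) and (∗), $[u_i,g_i]\ge\varepsilon/2$.

By exchangeability, $[u_i,g_j]$ has a common value $\beta$ for $i\ne j$. An average of $N$ distinct functions $u_{n,i}$ has $L^1$ norm at most $N^{-1/2}$, by orthogonality. Hence
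$$|\beta|=\Big|\Big[\frac1N\sum_{i\le N}u_i,\ g_{N+1}\Big]\Big|\le\kappa(N^{-1/2})$$
for every $N$. So $\beta=0$.

It follows that $[u_{2i}-u_{2i-1},\,g_{2i}-g_{2i-1}]\ge\varepsilon$. By polarization, there is a choice of sign, independent of $i$, for which
$$w_i=\tfrac14\big((u_{2i}-u_{2i-1})\pm(g_{2i}-g_{2i-1})\big)\quad\text{satisfies}\quad|[w_i,w_i]|\ge\varepsilon/8.$$

**Step 5: the cubes.** Given $\mathcal F$, the triples $(w_i^x,w_i^y,w_i^z)\in[-1,1]^3$ are i.i.d. with mean zero. Put
$$R=\mathbb E[w_1^xw_1^y\mid\mathcal F],\qquad\pi(E)=\mathbb E[\chi1_{R\in E}].$$
Then $\int r\,d\pi=[w_1,w_1]\ne0$. For nonnegative weights, $\chi=1$ and $\pi$ is a probability measure.

For $a\in\{\pm1\}^d$, let $\phi_a=\prod_{i\le d}(1+a_iw_i)/2$. Conditional independence gives
$$\mathbb E\phi_a^z=2^{-d},\qquad4^d\,\mathbb E[\chi\phi_a^x\phi_b^y]=\int N_{d,r}(a,b)\,d\pi(r).$$
Apply (∗) with $N=2d$, and substitute the corresponding functions $u_{n,i},g_{n,i}$ into the polynomials $\phi_a$. The resulting functions satisfy the hypotheses of Lemma 3. Thus $\int N_{d,r}\,d\pi$ is a limit quotient for every $d$. ∎

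### Part (b)

Suppose $\delta_\square(W_n,\mu)\to0$. By (a), there are no hubs and no noisy cubes. We claim that the limit quotients of size $k$ form the closure of
$$\big\{(k^2\mu(P_a\times P_b))_{a,b}:P\text{ partitions $[0,1]$ into $k$ sets of equal measure}\big\}.$$

Indeed, any such $P$ can be carried to $W_n$ by nearly optimal rearrangements and rounded by Lemma 3. The set of limit quotients is closed, which gives one inclusion. Conversely, vertex partitions with part measures tending to $1/k$ can be made exact by moving sets of measure $o(1)$. By Lemma 3, this changes the cell integrals by $o(1)$, which gives the other inclusion.

The claim applies to every subsequence, so the conditions in (b) are necessary.

For sufficiency, by (a) and Lemma 1 it is enough to show that any two subsequential limits $\mu,\nu$ have distance zero. A cut measure is the cut-norm limit of its steppings over equal intervals, because this holds for graphons and stepping is a contraction. By the claim, there are therefore partitions $P_j$ with $\delta_\square(\mu_{P_j},\nu)\to0$. The same holds with $\mu$ and $\nu$ exchanged.

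We adapt the familiar $L^2$ energy comparison from dense graph limits. For $t>0$, put
$$E_\mu(t)=\inf\{\|U\|_2^2:U\text{ a graphon},\ \|\mu-U\|_\square\le t\}.$$
This function is finite and convex, hence continuous.

If $\|\mu-U\|_\square\le t$, then $\delta_\square(\nu,U_{P_j})\le t+o(1)$. Therefore
$$\|U\|_2^2\ge\liminf_j\|U_{P_j}\|_2^2\ge E_\nu(t).$$
So $E_\mu\ge E_\nu$, and equality holds by symmetry.

Now choose such a $U$ with $\|U\|_2^2\le E_\mu(t)+t^2$. By Pythagoras, $\limsup_j\|U-U_{P_j}\|_2\le t$. Hence $\limsup_j\|\mu-\mu_{P_j}\|_\square\le3t$. Since $t$ is arbitrary, $\delta_\square(\mu,\nu)=0$. ∎

## 5. Proof of Theorem C(c)

Inner-product kernels were used for regularity lower bounds by Lovász and Szegedy [15]. We fit such a kernel to the profile and restrict one side to a code.

Let $d$ be a sufficiently large odd integer. Let $z$ be uniform in $\{\pm1\}^d$, and let $\bar z$ be the mean of its coordinates. Products of vectors are taken coordinatewise. We use the standard binomial lower bound
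$$\mathbb P(\bar z>t)\ge c_0^{-1}e^{-c_0dt^2}\qquad(0\le t\le1/2),$$
where $c_0\ge1$ is absolute.

**The kernel.** Put $K=e^{d/25}$ and $\Psi(s)=\min\{\Phi(s),Ks,\Phi(1/2)\}$. This function is concave, and $\Psi\ge\Phi/2$ on $[1/K,1]$.

On each level set $\{\bar z=t\}$, define $h(z)$ to be the average of $\Psi'$ over the interval $[\mathbb P(\bar z>t),\mathbb P(\bar z\ge t)]$. Then $0\le h\le K$, and $h=0$ where $\bar z<0$. Also $\mathbb E[hf]\le\Phi(\mathbb Ef)$ whenever $0\le f\le1$.

With $t_0=(25c_0)^{-1/2}$,
$$\gamma:=\mathbb E[h(z)\bar z]=\int_0^1\Psi(\mathbb P(\bar z>t))\,dt\ge\frac1{2c_0}\int_0^{t_0}\Phi(e^{-c_0dt^2})\,dt\ge c\,\omega(d).$$
Since $h$ is symmetric in the coordinates,
$$\mathbb E[h(zb)\,z]=\gamma b\qquad(b\in\{\pm1\}^d).\tag{8}$$

**The graphons.** Let $M=\lfloor e^{d/8}/30\rfloor$. A Hamming ball of radius $d/4$ has probability at most $e^{-d/8}$. So we can greedily choose a code $\mathcal C\subseteq\{\pm1\}^d$ of size $30M$ with pairwise distances greater than $d/4$.

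Let $A\subseteq\mathcal C$ have size $M$. Divide $X=[0,1/4]$ into equal intervals labelled by $\{\pm1\}^d$. Divide $Y=(1/4,1]$ into equal intervals labelled by $A$. Write $\ell$ for the label, and set
$$W_A(x,y)=W_A(y,x)=h(\ell(x)\ell(y))\qquad(x\in X,\ y\in Y),$$
with $W_A=0$ elsewhere. For every measurable $E$,
$$\int_EW_A\le\tfrac38\Phi\big(\tfrac83\lambda(E)\big)\le\Phi(\lambda(E)).$$
So $W_A\in\mathcal W_\Phi$.

**Decoding.** For $v\in\mathbb R^d$, write $|v|=d^{-1}\sum_i|v_i|$. Let $D(v)$ be a codeword $b$ minimizing $|v-\gamma b|$, with ties broken by a fixed rule. If $|v-\gamma b|\le\gamma/4$ for a codeword $b$, then $D(v)=b$. This gives:

(∗∗) Suppose $Y'\subseteq Y$ has measure at least $1/2$, and $v:Y'\to\mathbb R^d$ satisfies $\int_{Y'}|v-\gamma\ell|\le\gamma/32$. Then at least $M/2$ elements of $A$ are values of $D\circ v$.

Indeed, by Markov's inequality, decoding succeeds on a set of measure at least $3/8$, which is half the measure of $Y$.

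For a graphon $U$, put $v_U(y)=4\int_XU(x,y)\ell(x)\,dx$. By (8), $v_{W_A}=\gamma\ell$ on $Y$. Applying (1) to each coordinate shows that
$$\|W_A-U\|_\square\le\gamma/1024\quad\Longrightarrow\quad\int_Y|v_U-\gamma\ell|\le\gamma/64.\tag{9}$$
If $U$ has $k$ steps, then $v_U$ takes at most $k$ values. By (∗∗), $W_A$ is at distance at least $\gamma/1024$ from every step function with fewer than $M/2$ steps.

**Packing.** Fix an $M$-subset $B$ of $\mathcal C$, and suppose $\delta_\square(W_A,W_B)<\gamma/1024$. Then (9) applies to some $U=W_B^\sigma$. The set $Y'=Y\cap\sigma^{-1}Y$ has measure at least $1/2$. For $y\in Y'$, let $b(y)\in B$ be the label of $\sigma y$ in $W_B$.

Choose $x$ uniformly in $X$. If $\sigma x\in X$, put $(e,z)=(\ell(x),\ell(\sigma x))$. Otherwise put $e=0$ and let $z$ be a fixed point of the cube. Then
$$v_U(y)=\mathbb E\big[h(z\,b(y))\,e\big]\qquad(y\in Y').$$

We now use Maurey's empirical method. Take $s=\lceil(64K/\gamma)^2\rceil$ independent copies $(e^j,z^j)$, and put
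$$\hat v(b)=\frac1s\sum_{j\le s}h(z^jb)\,e^j.$$
Each coordinate of $\hat v(b)$ has standard deviation at most $K/\sqrt s\le\gamma/64$. So, for some list of samples, (∗∗) applies to $y\mapsto\hat v(b(y))$. Thus $A$ shares at least $M/2$ elements with $D(\hat v(B))$. This set has size at most $M$ and is determined by $B$ and the list.

Since $\gamma\ge cd^{-1/2}$, we have $s=O(de^{2d/25})$. For large $d$, the number of possible lists is therefore at most $8^{ds}\le e^{M/2}$.

For a fixed set of at most $M$ codewords, the fraction of $M$-subsets of $\mathcal C$ sharing at least $M/2$ elements with it is at most $2^M30^{-M/2}\le e^{-M}$. Hence at most a fraction $e^{-M/2}$ of all $A$ satisfy $\delta_\square(W_A,W_B)<\gamma/1024$.

Greedy selection gives at least $e^{M/2}$ graphons at pairwise distance at least $\gamma/1024$. Finally, choose an odd $d\in[Lm,Lm+2]$, with $L$ a large absolute constant. Then $M/2>e^m$, and $\gamma\ge c\,\omega(m)$ by (5). ∎

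## 6. Proof of Theorem D

We use the first sampling lemma for bounded kernels [8, Theorem 4.6] in the following form. If $Z$ is a graphon with $|Z|\le K$, then
$$\mathbb E\|\mathbf H(n,Z)\|_\square\le\|Z\|_\square+CKn^{-1/4}.\tag{10}$$

**Upper bound for $\mathbf H$.** The expected distance is always at most $2$, so we may assume $n$ is large. Put $m=\lfloor(\log n)/20\rfloor$ and take $U$ from (6). The truncation $W'=W1_{|W|\le e^m}$ satisfies $\|W-W'\|_1\le\Phi(e^{-m})\le\omega(m)$.

Use the same sample points throughout, and apply (10) to $W'-U$. This gives
$$\mathbb E\|\mathbf H(n,W)-\mathbf H(n,U)\|_\square\le37\,\omega(m)+Ce^mn^{-1/4}.$$
Up to rearrangement and its zero diagonal, $\mathbf H(n,U)$ is $U$ with the step measures replaced by their empirical frequencies. The expected total change in the step measures is at most $\sqrt{4^m/n}$. Hence
$$\mathbb E\,\delta_\square(\mathbf H(n,U),U)\le Ce^m\sqrt{4^m/n}.$$
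Together with (5) and (6), these bounds give
$$\mathbb E\,\delta_\square(\mathbf H(n,W),W)\le72\,\omega(m)+Cn^{-1/5}\le C\omega(\log n).$$

**Upper bound for $\mathbf G$.** Let $A$ be the signed adjacency matrix, and let $\bar A$ be its expectation given the sample points. The expected $L^1$ distance between the graphons of $\rho^{-1}\bar A$ and $\mathbf H(n,W)$ is at most
$$\|(|W|-1/\rho)_+\|_1\le\sup_s(\Phi(s)-s/\rho).$$

Put $v=\sum_{i,j}|\bar A_{ij}|$, so that $\mathbb Ev\le\rho n^2$. Bernstein's inequality and a union bound over the $4^n$ pairs $S,T$ show that the conditional expectation of
$$\max_{S,T}\Big|\sum_{i\in S,\,j\in T}(A-\bar A)_{ij}\Big|$$
is at most $C(\sqrt{nv}+n)$. It is also at most $2v$, so it is always at most $C\sqrt{nv}$. Taking expectations and dividing by $\rho n^2$ gives $C/\sqrt{n\rho}$. Adding the bound for $\mathbf H$ completes the upper bound.

**Lower bounds.** It suffices to obtain each term separately.

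1. Both random graphs are step functions with $n$ steps. Theorem C(c) with $m=\lceil\log n\rceil$ gives the term $c\,\omega(\log n)$.

2. Take $W(x,y)=\Phi'(\max(x,y)^2)$. It lies in $\mathcal W_\Phi$, because $\max(x,y)^2$ is uniform on $[0,1]$. The cut distance is at least the difference of the total integrals. Its expectation is therefore at least
$$\int(W-1/\rho)_+=\sup_s(\Phi(s)-s/\rho).$$

3. Take $W=1$. Testing against sets $S\times[0,1]$ gives
$$\delta_\square(\rho^{-1}\mathbf G,1)\ge\frac1{2n}\sum_{i=1}^n\Big|\frac{\deg(i)}{n\rho}-1\Big|.$$
Each degree is binomial, with variance $V\ge n\rho/3\ge1/3$ and fourth central moment at most $3V^2+V\le6V^2$. By Hölder's inequality, its expected distance from its mean is at least $c\sqrt V$. Its expected distance from any other constant is at least half of that. This gives the term $c/\sqrt{n\rho}$. ∎
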